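# A linear law for the acceleration of the $p$-spin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two copies of the spherical $p$-spin, coupled by skew-symmetric forces of strength $\gamma$, still sample the Boltzmann distribution. A weak-coupling calculation estimated the resulting gain in speed as $1+\gamma^2$, and the gain was conjectured to saturate at strong coupling. We analyze the mean-field equations for all $p\ge3$ and all $\gamma$. We prove that $1+\gamma^2$ is an upper bound and that there is no saturation: at every temperature above the dynamical transition $T_d$, the gain is of order $\sqrt{1+\gamma^2}$. When the sign of the coupling alternates from site to site, we prove this law with constants that stay bounded as $T\to T_d$, and we extend it to the approach to the plateau for $T\le T_d$.

## I. Irreversible samplers and glassy relaxation

Simulations of liquids, Bayesian inference and annealing methods all require samples from a Boltzmann distribution, and all slow down when the energy landscape is rugged. Because only the stationary distribution is prescribed, detailed balance can be given up. A drift that preserves the Boltzmann weight can only improve the spectral gap [1] and the variance of time averages [2]. The Ichiki-Ohzeki (IO) dynamics [3] builds such a drift from two copies of the system, each driven by $\pm\gamma$ times the force acting on the other.

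Ghimenti and van Wijland [4] applied this scheme to the spherical $p$-spin. They obtained a closed equation for the correlation matrix and, assuming a long-time limit, found that $T_d$ does not move. Working to second order in $\gamma$ and dropping a cross-correlation term, they found that the dynamics runs $1+\gamma^2$ times faster. Their numerical integration reached $\gamma=2.4$. They conjectured that the gain eventually saturates, as the spectral gap typically does in finite dimension [5].

Later work addressed transverse forces in liquids [6]. There, simulations and scaling arguments point to an efficiency that grows linearly with a strong drive and levels off on cooling toward the transition. For the $p$-spin, Ref. [7] showed that $\gamma$ acts on the slow relaxation through a reparametrization of time, whose size is left to a matching with short times. The same picture underlies the expected equivalence of Newtonian and Brownian mode-coupling dynamics [8]. The rigorous theory of mode-coupling equations covers existence, complete monotonicity and long-time limits [9–11]. To our knowledge it does not compare the relaxation times of different microscopic dynamics. General bounds on irreversible samplers do not decide the matter either, since they allow a relaxation time to drop to its square root [12].

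Here we determine the order of the gain at all couplings. We first compare mode-coupling equations with different frictions, which confines the gain between $1$ and $1+\gamma^2$. We then show that the dynamics at infinite coupling is ergodic above $T_d$, which rules out saturation. The hardest question is what happens when $T\to T_d$ and $\gamma\to\infty$ together. We answer it for a coupling of alternating sign, by showing that a short-time modification of the correlation function solves an equation with ordinary friction.

## II. The Ichiki-Ohzeki dynamics at arbitrary coupling

### A. Mean-field equations

Let $\boldsymbol\sigma_i=(\sigma_i^{(1)},\sigma_i^{(2)})$. Let $\mathscr H$ be the sum of the $p$-spin energies of the two copies, which share Gaussian couplings of variance $p!/(2N^{p-1})$. With $\gamma\ge0$, consider

$$\partial_t\boldsymbol\sigma_i=-(1+\varepsilon_i\gamma\mathbf A)(\nabla_i\mathscr H+\lambda\boldsymbol\sigma_i)+\sqrt{2T}\,\boldsymbol\xi_i,\qquad \mathbf A=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\tag{1}$$

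where $\boldsymbol\xi_i$ is a unit white noise and $\lambda$ enforces the spherical constraint. The *uniform* coupling $\varepsilon_i=1$ is the dynamics of Ref. [4]. We also consider the *staggered* coupling $\varepsilon_i=(-1)^i$, which has the same stationary distribution and the same entropy production.

We start from the Boltzmann distribution in the replica-symmetric phase and send $N\to\infty$ as in Ref. [4]. The disorder average involves only site-averaged correlations and responses. Write $n=p-1$, let $\mathbf C$ be the site-averaged correlation matrix, and let $\mathbf C^{\circ n}$ be its entrywise power. Suppose that the response to a conjugate field is $-\partial_t\mathbf C/T$, which is the accidental fluctuation-dissipation relation of Ref. [4]. An integration by parts then gives, on a site with $\varepsilon_i=\pm1$,

$$(1\pm\gamma\mathbf A)^{-1}\partial_t\boldsymbol\sigma=-T\boldsymbol\sigma-\frac{p}{2T}\,\mathbf C^{\circ n}*\partial_t\boldsymbol\sigma+\text{noise}.\tag{2}$$

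Here $*$ is the convolution on $[0,t]$, $\lambda=T+p/(2T)$, and the noise is independent of $\boldsymbol\sigma(0)$. A Laplace transform of this linear equation shows that its response is $-\partial_t\mathbf C^\pm/T$, where $\mathbf C^\pm$ is its correlation. The assumed relation is therefore self-consistent for both couplings.

From now on we measure time in units of $1/(T\sqrt{1+\gamma^2})$ and set

$$a=\frac1{\sqrt{1+\gamma^2}},\qquad b=\sqrt{1-a^2},\qquad v=\frac p{2T^2}.\tag{3}$$

The correlations obey

$$(a\mp b\mathbf A)\dot{\mathbf C}^\pm+\mathbf C^\pm+v\,\mathbf C^{\circ n}*\dot{\mathbf C}^\pm=0,\qquad\mathbf C^\pm(0)=1.\tag{4}$$

For the uniform coupling $\mathbf C=\mathbf C^+$, and this is the equation of Ref. [4]. For the staggered coupling $\mathbf C=(\mathbf C^++\mathbf C^-)/2$. Everything below is a mathematical consequence of Eq. (4). The transition $T=T_d$ corresponds to $v=v_d=n^n/(n-1)^{n-1}$.

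Let $c=C_{11}$ and $m=vc^n$. With a tilde or $\mathcal L$ denoting the Laplace transform, define

$$\chi=1-z\tilde c,\qquad G=z\chi,\qquad V=\frac1z+\tilde m.\tag{5}$$

For the staggered coupling, a memory proportional to the identity gives $\mathbf C^\pm$ opposite off-diagonal parts. Hence $\mathbf C=c\,1$, and

$$G=\frac12\sum_\pm\frac1{a\pm ib+V},\qquad\text{that is,}\qquad\frac1G=V+\zeta,\quad\zeta=a+\frac{b^2}{a+V}.\tag{6}$$

Equation (6) also describes two uniformly coupled systems with independent disorder.

### B. The relaxation time and the gain

Appendix A shows that Eq. (4) has a unique solution for every $a\in[0,1]$. It is positive definite and continuous in $(a,v)$, and $\dot c$ is bounded on $[0,1]$ uniformly in $a$. Thus $c(t)=\int e^{-i\omega t}\mu(d\omega)$ for an even probability measure $\mu$.

Since $c$ may oscillate at strong coupling, we follow its average over a time $1/z$,

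$$P(z)=z\tilde c(z)=\int\frac{z^2}{z^2+\omega^2}\,\mu(d\omega),\qquad z>0.\tag{7}$$

This function increases from the plateau value $\mu(\{0\})$ to $1$. We define the relaxation time by $P(1/\tau)=1/8$, a level well below the critical plateau $(n-1)/n$. The bound on $\dot c$ keeps $\tau$ bounded away from zero.

Reference [4] uses the time at which $c$ reaches $1/e$. That time is at most $2\tau$, because otherwise $P(1/\tau)\ge e^{-1}(1-e^{-2})-e^{-2}>1/8$.

The subscript "eq" refers to $\gamma=0$. The gain, which is the ratio of the relaxation times in the original units, is

$$\mathcal G=\sqrt{1+\gamma^2}\;\tau_{\rm eq}/\tau.\tag{8}$$

We prove three statements, valid for all $p\ge3$ and all $\gamma$.

**(i)** For both couplings and every $T$,

$$P_{\rm eq}(az)\le P(z)\le P_{\rm eq}(z/a),\qquad\text{so that}\quad1\le\mathcal G\le1+\gamma^2\ \text{ for }T>T_d.\tag{9}$$

**(ii)** For the uniform coupling and each $T>T_d$, there is a constant $K=K(p,T)$ such that

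$$K^{-1}\sqrt{1+\gamma^2}\le\mathcal G\le K\sqrt{1+\gamma^2}.\tag{10}$$

**(iii)** For the staggered coupling, fix $0<T_1<T_d<T_2$. A single constant $K=K(p,T_1,T_2)$ makes Eq. (10) hold on the whole interval $T_d<T\le T_2$. For $T_1\le T\le T_d$ and all $z>0$,

$$P_{\rm eq}(z/K)-Kz\le P(z)\le P_{\rm eq}(Kz)+Kz.\tag{11}$$

Since time has been rescaled by $\sqrt{1+\gamma^2}$, Eq. (11) is the linear law for the approach to the plateau.

## III. General bounds on the gain

### A. Comparing two frictions: no change in the critical behavior

Consider the scalar equation with a general friction kernel,

$$\zeta_\infty\dot c+c+(k+vc^n)*\dot c=0,\qquad c(0)=1.\tag{12}$$

Here $\zeta_\infty>0$, $k$ is real, and $e^{-yt}k\in L^2$ for some $y$. In Laplace space this reads $1/G=V+\zeta$, with $\zeta=\zeta_\infty+\tilde k$. A constant friction $\alpha$ gives the solution $c_{\rm eq}(t/\alpha)$.

Our basic tool is the following comparison. Suppose that $\zeta$ is analytic in $\operatorname{Re}z>0$ and satisfies $\operatorname{Re}\zeta\ge\alpha>0$ and $\operatorname{Re}(1/\zeta)\ge1/\alpha'>0$ there. Then $c$ is positive definite and

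$$P_{\rm eq}(\alpha z)\le P(z)\le P_{\rm eq}(\alpha'z)\qquad(z>0).\tag{13}$$

The same holds for Eq. (4), with $\alpha=a$ and $\alpha'=1/a$. The proof is in Appendix A. It transfers to the nonlinear equation two resolvent inequalities that are classical for Markov generators [2,13].

This proves statement (i). The plateau and $T_d$ do not depend on $\gamma$, and neither does the exponent with which $\tau$ diverges at $T_d$.

### B. A property of the equilibrium solution

We shall need to know that the level $1/8$ plays no special role at $\gamma=0$. The function $c_{\rm eq}$ is a positive mixture of exponentials $e^{-st}$ with $s\ge0$. Its limit is the largest root of $q/(1-q)=vq^n$ [10]. In particular $c_{\rm eq}(1/z)\le P_{\rm eq}(z)$, because $e^{-s}\le1/(1+s)$. The equation of motion gives $\tilde c_{\rm eq}\le1+\tilde m_{\rm eq}$ and $P_{\rm eq}(z)\ge z/(1+z)$.

Let $T>T_d$ and $I=\int_0^\infty c_{\rm eq}\,dt$, and suppose that $P_{\rm eq}(z)\le1/5$. Then $z<1$. Since $v_d5^{1-n}\le4/5$, we also have $m_{\rm eq}\le\frac45c_{\rm eq}$ for $t\ge1/z$. Hence

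$$\tilde c_{\rm eq}(z')\le1+v/z+\tfrac45\tilde c_{\rm eq}(z')\qquad\text{for all }z'>0,$$

which gives $I\le5(1+v)/z$. Together with $P_{\rm eq}(z)\le Iz$, this shows that $\tau_{\rm eq}/8\le I\le5(1+v)\tau_{\rm eq}$. With $K=40(1+v_d)$ we obtain

$$P_{\rm eq}(z)\le K\tau_{\rm eq}z,\qquad\text{and}\qquad P_{\rm eq}(z)\le\tfrac15\ \Rightarrow\ \tau_{\rm eq}z\le K.\tag{14}$$

### C. Infinite coupling: no saturation

Take the uniform coupling at $a=0$. We show that the spectrum of $\mathbf C$ has no atom when $T>T_d$. Franosch [11] used the incompatibility between atoms of a correlator and atoms of its memory for Newtonian mode-coupling equations, and we adapt that idea.

Let $\mathbf Q_\omega$ and $\mathbf M_\omega$ be the spectral weights of $\mathbf C$ and $\mathbf M=v\mathbf C^{\circ n}$ at frequency $\omega$. They are positive semidefinite, and

$$\mathbf M_\omega=v\sum_{\omega_1+\dots+\omega_n=\omega}\mathbf Q_{\omega_1}\circ\dots\circ\mathbf Q_{\omega_n}.$$

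Each term is positive semidefinite by the Schur product theorem. Equation (4) reads $(1-z\mathbf A+z\tilde{\mathbf M})(1-z\tilde{\mathbf C})=1$. Letting $z\to-i\omega$ gives

$$\mathbf M_\omega\mathbf Q_\omega=0\quad(\omega\ne0),\qquad\mathbf Q_0=\mathbf M_0(1+\mathbf M_0)^{-1}=\frac{\mathbf M_0+\det\mathbf M_0}{\det(1+\mathbf M_0)}.\tag{15}$$

Suppose that $\mathbf Q_\omega\neq0$ for some $\omega\ne0$. Let $\mathbf B$ be any entrywise product of $n-1$ weights whose frequencies sum to zero. Then

$$0=\operatorname{tr}\mathbf M_\omega\mathbf Q_\omega\ge v\sum_{jk}B_{jk}|(Q_\omega)_{jk}|^2.$$

If $n$ is odd, pairing $\omega$ with $-\omega$ gives $B_{jk}=|(Q_\omega)_{jk}|^{n-1}$. The right-hand side is then positive, a contradiction.

If $n$ is even, $(M_0)_{jk}$ is the time average of $vC_{jk}^n$ and is nonnegative. Moreover $(M_0)_{jj}>0$ whenever $(Q_\omega)_{jj}>0$. By Eq. (15), $\mathbf Q_0$ has the same two properties, and $\mathbf B=\mathbf Q_0^{\circ(n-1)}$ gives the contradiction.

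Hence $\mathbf M_0=v\mathbf Q_0^{\circ n}$, and $q=\|\mathbf Q_0\|$ satisfies $q/(1-q)=\|\mathbf M_0\|\le vq^n$. For $v<v_d$ this forces $q=0$.

At $a=0$ there is therefore a $z>0$ with $P(z)<1/8$. By continuity, $\tau$ stays bounded as $a\to0$, and Eq. (9) bounds it for the remaining values of $a$. Since $\tau$ is also bounded below, statement (ii) follows.

By Wiener's theorem, the absence of atoms means that the time average of every $C_{jk}^2$ vanishes at $a=0$. The correlations thus decay in mean square. This distinguishes the $p$-spin from the harmonic oscillator that motivated the saturation conjecture, whose correlations only rotate.

## IV. The staggered coupling up to the dynamical transition

In this section and in Appendix B, $K$ and $\delta$ denote positive constants that may change from line to line. They depend on $p$, $T_1$, $T_2$ and any displayed subscript, but never on $\gamma$ or on $T-T_d$. By Eq. (9), we may assume $a\le a_0$ for a constant $a_0\le1/2$ as small as we like.

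### A. Heuristic argument

At $a=0$ the friction in Eq. (6) is $1/V$. At high frequency it behaves as $z/(1+v)$, which is a mass: the second copy acts as a momentum for the first. Its real part is $\operatorname{Re}\tilde m/|V|^2$ on the imaginary axis. This should be of order one at intermediate frequencies, but it vanishes at both ends of the spectrum, so Eq. (13) is of no direct use.

Suppose that we smooth the trajectory slightly and restore the lost variance with a fast noise. The slow relaxation is unaffected. The fast noise supplies dissipation at high frequency. The smoothing removes some weight from the memory $vc^n$, and that weight reappears as friction at low frequency. The modified correlation should then fall within the scope of Eq. (13). The device is similar in spirit to the change of norm used in hypocoercivity [14]. We now turn it into a proof.

### B. Two estimates on the memory kernel

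Let $\nu=\mu^{*(n-1)}$, and write $\langle F\rangle(z)=\int F(z+i\omega')\,\nu(d\omega')$. Then $\mathcal L[c^{n-1}f]=\langle\tilde f\rangle$, and $\tilde m=v\langle\tilde c\rangle$.

By continuity in $(a,v)$, the measures $\mu$ and $\nu$ range over a weakly compact family. It contains no point mass, since $c\equiv1$ is not a solution. Hence there is a constant $\epsilon\in(0,1)$ such that, for every real $\omega$,

$$\mu\text{ and }\nu\text{ give mass at least }\epsilon\text{ to }\{\omega':|\omega'|\le1/\epsilon,\ |\omega+\omega'|\ge\epsilon\}.\tag{16}$$

Call $x\in(0,\epsilon/2]$ *admissible* if $p$ is even or if $P(x)\ge1/8$. Any larger $x$ in this interval is then admissible too. Appendix B proves that, for admissible $x$ and any $R$,

$$\operatorname{Re}\tilde m(x+i\omega)\ge\delta_R\qquad\text{for }|\omega|\le R,\tag{17}$$

$$|G(z)|\le K,\qquad\Big|V(z)-\frac{1+v}z\Big|\le\frac K{|z|^2}\qquad\text{for }\operatorname{Re}z\ge2x.\tag{18}$$

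### C. An equivalent dynamics with friction at all frequencies

Let $x\le x_0$ be admissible, with $x_0$ a small constant, and put $y=2nx$. Equations (6) and (18) give, for $\operatorname{Re}z\ge2x$,

$$G=a+\frac hz+O(|z|^{-2}),\qquad h=(b^2-a^2)(1+v)\ge\tfrac12.$$

For a large constant $\Lambda$ and a small constant $\eta$, define

$$c_\eta=c+\eta d,\qquad\tilde d=-rG,\qquad r(z)=\frac1{(1+z/\Lambda)(1+az/h)}.\tag{19}$$

The expansion of $G$ yields

$$z^2rG=\frac{hz+O(1)}{1+z/\Lambda}=h\Lambda+O(\Lambda^2/|z|).\tag{20}$$

Thus $|\tilde d|\le K_\Lambda(1+|z|)^{-2}$. It follows that $d(0)=0$ and that $e^{-2xt}d$ is bounded by $K_\Lambda$ in both $L^2$ and $L^\infty$. Expanding $m_\eta=vc_\eta^n$, we find for $\operatorname{Re}z\ge y$

$$\tilde m_\eta=\tilde m-\eta nv\langle rG\rangle+O_\Lambda(\eta^2),\qquad G_\eta=G\,(1+\eta z^2r).\tag{21}$$

Define $\zeta_\eta=1/G_\eta-V_\eta$, so that $c_\eta$ solves Eq. (12) with this friction. We claim that $\Lambda,\eta,a_0,x_0$ can be chosen so that

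$$\operatorname{Re}\zeta_\eta\ge\delta,\qquad|\zeta_\eta|\le K\qquad\text{for }\operatorname{Re}z\ge y.\tag{22}$$

The factor $1+\eta z^2r$ is a ratio of two quadratics with positive coefficients. Its inverse is therefore bounded in the right half-plane, and $\zeta_\eta$ is bounded and analytic for each fixed $a,x>0$. By the maximum principle it suffices to prove Eq. (22) on the line $z=y+i\omega$.

For $|\omega|\le R$, Eqs. (17) and (18) give $|\zeta|\le K_R$ and $|z^2/G|\le K_R$. Therefore

$$\zeta_\eta=\zeta+\eta\Psi+O_{\Lambda,R}(\eta^2),\qquad\Psi=-\frac{z^2r}G+nv\langle rG\rangle,\qquad|\Psi|\le K_R.\tag{23}$$

*Low frequencies, $|\omega|\le1$.* First set $r=1$. We have $\operatorname{Re}(\omega^2/G)\ge0$. We also have $|z^2+\omega^2|\le2y|z|$ and $|1/G|\le K\min(1/y,1/|z|^2)$. Hence

$$\operatorname{Re}(-z^2/G)\ge-K\min(|z|,y/|z|)\ge-K\sqrt y.$$

Next, $\operatorname{Re}G\ge|G|^2\operatorname{Re}\tilde m\ge0$ on the whole line. This lower bound is at least $\delta$ at frequencies of modulus between $\epsilon$ and $1+1/\epsilon$. By Eq. (16), $\operatorname{Re}\langle G\rangle\ge\delta$.

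To restore $r$, use $|r|\le1$ and $|r-1|\le|z|(1/\Lambda+a/h)$. Since $G$ is bounded and the measures $\nu$ are tight, the change in $\Psi$ tends to zero uniformly as $\Lambda\to\infty$ and $a\to0$. We fix $\Lambda$ large and take $a_0,x_0$ small, so that $\operatorname{Re}\Psi\ge\delta$. Since $\operatorname{Re}\zeta\ge0$, we obtain $\operatorname{Re}\zeta_\eta\ge\eta\delta/2$ for small $\eta$.

*High frequencies, $|\omega|\ge R$.* We use the exact identity

$$\frac1{\zeta_\eta}-\frac1\zeta=\frac{G_\eta-G+GG_\eta(\tilde m_\eta-\tilde m)}{(1-GV)(1-G_\eta V_\eta)}.$$

When $R$ is large and $a_0,\eta$ are small, $G$, $G_\eta$, $V$ and $V_\eta$ are all small. By Eqs. (20) and (21), the right-hand side then lies within $\eta h\Lambda/2$ of $\eta h\Lambda$. We fix such an $R$, which does not depend on $\eta$. Then $\operatorname{Re}(1/\zeta_\eta)\ge\eta h\Lambda/2$ and $|1/\zeta_\eta|\le1$, which gives both bounds in Eq. (22).

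*Intermediate frequencies, $1\le|\omega|\le R$.* Here Eqs. (6), (17) and (18) give

$$\operatorname{Re}\zeta\ge\frac{b^2\operatorname{Re}\tilde m}{|a+V|^2}\ge\delta_R.$$

By Eq. (23), half of this margin survives for small $\eta$. Fixing $\eta$ last proves Eq. (22).

Finally, $G_\eta=a+\eta h\Lambda+O(1/|z|)$ and $e^{-yt}m_\eta\in L^2$. Thus $\zeta_\eta=\zeta_\infty+\tilde k_\eta$ with $\zeta_\infty>0$ and $e^{-yt}k_\eta\in L^2$, as Eq. (12) requires.

### D. Bounds on the relaxation time

*Even $p$, or $T\le T_d$.* Every small $x$ is admissible. For $T\le T_d$ this is because Eq. (9) gives $P\ge1/2$. Since $c_\eta$ does not depend on $x$, Eq. (22) holds in the entire right half-plane, and Eq. (13) applies to $c_\eta$. As $|\tilde d|\le K$, this proves Eq. (11) for $T\le T_d$. For even $p$ it proves Eq. (11) above $T_d$ as well.

For even $p$ and $T>T_d$, take $z=\min\{1/\tau,1/(14K)\}$ in Eq. (11). Then $P_{\rm eq}(z/K)\le\frac18+\frac1{14}<\frac15$. Equation (14) and the lower bound on $\tau$ give $\tau_{\rm eq}\le K\tau$.

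*Upper bound on $\tau$, for all $p$ and $T>T_d$.* We may assume $\tau\ge1/x_0$, since $\tau_{\rm eq}$ is bounded below. Then $x=1/\tau$ is admissible. Equation (22) is known only for $\operatorname{Re}z\ge y$, so we modify the friction at late times.

Let $\varphi(s)$ be even, equal to $e^{|s|}-1$ for $|s|\le\vartheta\le1$, linear for $\vartheta\le|s|\le2\vartheta$, and zero beyond. Write $\varphi(s)=\int e^{-i\omega s}\hat\varphi(\omega)\,d\omega$. Then $\int\hat\varphi=0$ and

$$\|\hat\varphi\|_1\le K(\|\varphi\|_2\|\varphi'\|_2)^{1/2}\le K\vartheta.$$

The kernel $k_\eta(t)e^{-yt}[1+\varphi(yt)]$ coincides with $k_\eta$ up to the time $t_*=\vartheta/y$. The corresponding friction is

$$\zeta_*(z)=\zeta_\eta(z+y)+\int\hat\varphi(\omega)\,\zeta_\eta(z+y+iy\omega)\,d\omega.$$

For a small constant $\vartheta$, it satisfies Eq. (22) on all of $\operatorname{Re}z>0$. Its solution $c_*$ therefore obeys Eq. (13) and $|c_*|\le1$. By uniqueness, $c_*=c_\eta$ on $[0,t_*]$.

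Take $z=4/t_*$, which is a constant multiple of $1/\tau$ and exceeds $4x$. Split the integral defining $P-P_*$ at $t_*$. The late part is at most $2e^{-4}$. The early part is at most $K\sqrt z$, by the $L^2$ bound on $e^{-2xt}d$. With Eq. (14),

$$\frac18\le P(z)\le\frac{K\tau_{\rm eq}}\tau+\frac K{\sqrt\tau}+2e^{-4}.$$

Since $2e^{-4}<1/16$ and $\tau_{\rm eq}$ is bounded below, we conclude that $\tau\le K\tau_{\rm eq}$.

*Lower bound on $\tau$, for odd $p$.* Now $n$ is even. By strict convexity and homogeneity there is $\kappa>0$ such that, for all real $c$ and $u$,

$$c^n\ge u^n+nu^{n-1}(c-u)+\kappa(c-u)^n.$$

Take $u(t)=c_{\rm eq}(t/\alpha)$ with $\alpha$ a small constant. For real $z>0$, the function

$$\Delta=\zeta+\tilde m-\alpha-\mathcal L[vu^n]$$

has the sign of $\tilde c-\tilde u$. It tends to $1/a-\alpha>0$ as $z\to\infty$.

Suppose that $\Delta$ vanishes somewhere, and let $z$ be its largest zero. Then $\tilde c\ge\tilde u$ on $[z,\infty)$. Since $u^{n-1}$ is a positive mixture of decaying exponentials, $\mathcal L[u^{n-1}(c-u)](z)\ge0$. Hence

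$$0\ge\zeta(z)-\alpha+\kappa v\int_0^\infty e^{-zt}(c-u)^n\,dt.\tag{24}$$

If $z\ge1$, then $\zeta=(1+aV)/(a+V)\ge1/(2+v)$. If $z\le1$, we use $c(t)\ge1-Kt$ on $[0,1]$, together with

$$u(t)\le c_{\rm eq}(1)\le P_{\rm eq}(1)\le1-\frac1{2+v}\qquad(t\ge\alpha).$$

These bounds make the integral larger than a constant that does not depend on small $\alpha$. In both cases Eq. (24) fails once $\alpha$ is small enough. Thus $P(z)\ge P_{\rm eq}(\alpha z)$ for all $z>0$, and $\tau\ge\alpha\tau_{\rm eq}$. This completes the proof of statement (iii).

## V. Prospects

The IO drift is $\sqrt{1+\gamma^2}$ times larger in norm than the equilibrium drift. Up to a bounded factor, Eq. (10) says that the gain equals what the equilibrium dynamics would achieve with a drift of that size. The gain never saturates, and the quadratic law proposed at weak coupling cannot persist. For the staggered coupling, no choice of $\gamma$ as a function of $T-T_d$ escapes this conclusion.

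Two questions remain open. For the uniform coupling, we have not shown that the constant in Eq. (10) stays bounded as $T\to T_d$, and our only uniform statement is Eq. (9). The obstacle is the off-diagonal memory, which can contribute with either sign to the effective friction at intermediate frequencies. Our constants are also not sharp. The limit of $\mathcal G/\gamma$ near $T_d$, if it exists, would show whether strong coupling pays off once the smaller integration step is taken into account.

## Appendix A: Existence and comparison of solutions

We use the standard iteration [9,10]. Start from $\mathbf C\equiv1$, and obtain each iterate by solving the linear equation whose memory $\mathbf M$ is built from the previous one. On a finite time interval, Gronwall's lemma bounds $\dot{\mathbf C}$. It also shows that two bounded memories produce correlations differing by at most $K\int_0^t|\mathbf M-\mathbf M'|$.

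If the iterates are bounded by $1$, they therefore converge locally uniformly to the unique solution, which is continuous in the parameters. It suffices to compare each iterate with the corresponding iterate for a constant friction.

*A matrix representation.* Suppose that an iterate has the form $C_{jk}(t)=(f_j,e^{-tL}f_k)$. Here $f_1,f_2$ are orthonormal vectors in a finite-dimensional real space $E$, and $(w,Lw)\ge0$ for all $w$. Such a function is positive definite and bounded by $1$. The initial iterate has $L=0$.

The memory is represented in the same way by the vectors $\sqrt v\,f_j^{\otimes n}$ and the matrix $L^{[n]}=L\otimes1\otimes\cdots+\dots+\cdots\otimes1\otimes L$. On $E'=\mathbb R^2\oplus E^{\otimes n}$, let $f_j'$ be the basis of $\mathbb R^2$. Let $U$ have columns $f_j'\oplus\sqrt v\,f_j^{\otimes n}$, and set

$$L'=(0\oplus L^{[n]})+U(a+b\mathbf A)U^T.\tag{A1}$$

Again $(w,L'w)\ge0$. The Woodbury identity gives

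$$(f_j',(z+L')^{-1}f_k')=\Big[\frac1z-\frac1{z^2}\Big(a-b\mathbf A+\frac1z+\tilde{\mathbf M}\Big)^{-1}\Big]_{jk},$$

which is the next iterate. For the staggered coupling we place the two vectors $f_j^{\otimes n}$ in orthogonal copies of $E^{\otimes n}$, which removes the off-diagonal memory.

*Upper bound.* Let $f=f_1$ and $w=(z+L)^{-1}f$, and let $S$ be the symmetric part of $L$. Then $(w,f)=(w,(z+S)w)$. The Cauchy-Schwarz inequality gives $(w,f)\le(f,(z+S)^{-1}f)$. By Eq. (A1), $S$ obeys the same recursion with $a+b\mathbf A$ replaced by $a$. It thus represents the iterate with constant friction $1/a$.

*Lower bound.* Now let $S$ represent the iterate with constant friction $\alpha=a$. We claim that

$$2(g,Lw)\le(g,Sg)+(w,Lw)\qquad\text{for all }g,w.\tag{A2}$$

This property is preserved by sums and by tensor products with the identity. It holds for the last term of Eq. (A1), because $a+b\mathbf A$ is orthogonal and

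$$2|U^Tg||U^Tw|\le|U^Tg|^2/a+a|U^Tw|^2.$$

The claim follows by induction. Taking $w=(z+L)^{-1}f$ and $g=(z+S)^{-1}f$, we find

$$2(g,f)=2(g,(z+L)w)\le(g,f)+(w,f).$$

Hence $(g,f)\le(w,f)$, as required.

*Frequency-dependent friction.* For Eq. (12), replace $\mathbb R^2$ by $\mathbb R$ and $U$ by a single vector $u$. By the Herglotz representation, a function that is analytic with nonnegative real part in $\operatorname{Re}z>0$, and real on the real axis, is a locally uniform limit of finite sums $\sum_j s_jz/(z^2+\omega_j^2)$ with $s_j\ge0$. Such a sum equals $(e,(z+\Omega)^{-1}e)$ for some vector $e$ and skew-symmetric matrix $\Omega$.

Each iterate is continuous under this limit. Indeed, convergence of Laplace transforms implies weak convergence of the spectral probability measures and of their convolution powers. We may therefore work with finite sums.

For the upper bound, write $1/\zeta=1/\alpha'+(e,(z+\Omega)^{-1}e)$ and take

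$$L'=\begin{bmatrix}(0\oplus L^{[n]})+uu^T/\alpha'&ue^T\\-eu^T&\Omega\end{bmatrix}.$$

A Schur complement shows that $L'$ represents the next iterate. In its symmetric part the added states decouple, leaving the recursion for the constant friction $\alpha'$.

For the lower bound, write $\zeta=\alpha+(e,(z+\Omega)^{-1}e)$ and take

$$L'=(0\oplus L^{[n]}\oplus\Omega)+(u\oplus e)(u\oplus e)^T/\alpha.$$

The matrix $S$ for the constant friction $\alpha$ acts on the subspace built without any added state. The same induction proves Eq. (A2) for $g$ in that subspace and arbitrary $w$, which is all that was used. This proves Eq. (13).

## Appendix B: Estimates on the memory kernel

Let $x$ be admissible and $z=x+i\omega$. The function $\rho(\omega)=\operatorname{Re}\tilde c(z)/\pi$ is the convolution of $\mu$ with a Cauchy density of width $x$. We use three inequalities:

$$\operatorname{Re}\tilde m\ge\frac{\pi v}n\rho^{*n},\qquad\pi\rho\ge|\chi|^2(a+\operatorname{Re}\tilde m),\qquad|G|\le\frac1{\operatorname{Re}\tilde m}.\tag{B1}$$

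The first holds because a Cauchy density of width $nx$ is at most $n$ times one of width $x$. The second follows from $\operatorname{Re}\tilde c=|\chi|^2(\operatorname{Re}Y+x|Y|^2)$, where $Y=\zeta+\tilde m$. The third follows from $\operatorname{Re}(1/G)\ge\operatorname{Re}\tilde m$.

### 1. The memory has no spectral gap

*The set where $\chi$ is small.* The function $G^{-1/2}$ has argument at most $\pi/4$ in modulus. Poisson's formula at the point $x+1$ gives

$$\int\frac{|G(x+i\omega)|^{-1/2}}{\pi(1+\omega^2)}\,d\omega\le\sqrt2\,G(x+1)^{-1/2}\le K.$$

Hence the symmetric set $\mathcal E=\{|\omega|\le R':|\chi|<s\}$ has measure at most $K_{R'}\sqrt s$.

*A part of $\rho$ is spread out.* Let $\rho_1$ be the restriction of $\rho$ to $\epsilon/2\le|\omega|\le2/\epsilon$. By Eq. (16) its mass is at least $\epsilon/2$. Since $\tilde c=1/z-G/z^2$, Eq. (B1) gives $\rho\operatorname{Re}\tilde m\le K(1+\operatorname{Re}\tilde m)$ on this range. As $\int\operatorname{Re}\tilde m\,d\omega=\pi v$, we obtain

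$$\int\rho_1\operatorname{Re}\tilde m\,d\omega\le K.\tag{B2}$$

If $p$ is even, Eqs. (B1) and (B2) bound $\int\rho_1\,\rho_1^{*n}=\|\rho_1^{*p/2}\|_2^2$.

If instead $P(x)\ge1/8$, Eq. (7) gives $\mu([-4x,4x])\ge\frac18-\frac1{17}>\frac1{16}$. Thus $\nu([-4nx,4nx])\ge16^{1-n}$. A shift by at most $4nx$ changes a Cauchy density of width $x$ by a bounded factor. Therefore $\operatorname{Re}\tilde m=v\operatorname{Re}\langle\tilde c\rangle\ge\delta\rho$, and Eq. (B2) bounds $\|\rho_1\|_2$.

In both cases $\rho_1^{*n}$ has bounded $L^2$ norm, bounded support, and mass at least $(\epsilon/2)^n$. By the Cauchy-Schwarz inequality it exceeds $\delta$ on a set of measure at least $\delta$. Remove $\mathcal E$ from this set, with $s$ small, and apply Eq. (B1). We find $\rho\ge\delta f$, where $f$ is an even probability density bounded by $K$ and supported in $[-K,K]$.

*Convolution fills the gaps.* We use the uniform local limit theorem [15, Theorem 1.1]. Consider $j$ independent copies of a centered variable with unit variance, density at most $D$ and third absolute moment $\beta_3$. The theorem states that the density of their normalized sum differs from the Gaussian density by at most an absolute constant times $D^2\beta_3/\sqrt j$.

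The variance of $f$ is bounded above and below by constants. With $g=f^{*(n-1)}$, there is therefore an integer $j\le K_R$ such that $f*g^{*(j+1)}\ge\delta_R$ on $[-R,R]$.

Choose $R'$ so that $[-R',R']$ contains the supports of all these convolutions. Define $f_0=f$ and $f_{l+1}=1_{\mathcal E^c}\,(f_l*g)$. Equation (B1) gives $\rho\ge(v/n)|\chi|^2\rho^{*n}$, so by induction $\rho\ge\delta_{l,s}f_l$. Each step discards a mass of at most $\|f\|_\infty|\mathcal E|$. Hence

$$\operatorname{Re}\tilde m\ge\delta_{j,s}\,f_j*g\ge\delta_{j,s}\big(f*g^{*(j+1)}-j\|f\|_\infty^2|\mathcal E|\big).$$

Choosing $s$ small proves Eq. (17).

### 2. The memory has no sharp resonance

For fixed $a>0$, Eq. (6) gives $|G|\le1/a$ and $|G-a|\le|V|/a$. Since $\mathcal L[\dot c]=-\chi$ and $\mathcal L[\ddot c]=a-G$, both derivatives are square integrable against any decaying exponential. We may thus transform $\dot m$ and $\ddot m$, which gives

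$$z\tilde m-v=-nv\langle\chi\rangle,\tag{B3}$$

$$z^2\tilde m-vz=-nv\langle G\rangle+n(n-1)v\,\mathcal L[c^{n-2}\dot c^2].\tag{B4}$$

Let $\mathcal N\ge0$ be the smallest number such that $|\chi|\le1+\sqrt{\mathcal N\operatorname{Re}\tilde c}$ on the line $\operatorname{Re}z=x$. By Eq. (B1) it is finite, with $\mathcal N\le1/a$. Equation (B3) and Jensen's inequality give

$$|zV-1-v|\le nv+n\sqrt{v\mathcal N\operatorname{Re}\tilde m}.\tag{B5}$$

Fix a constant $R\ge2(1+v+nv+n\sqrt{2v})$. Each point of the line falls into one of three cases.

1. If $|z|\le R$, then $\operatorname{Re}\tilde m\ge\delta_R$. Hence $|\chi|^2\le\operatorname{Re}\tilde c/\delta_R$ and $|G|\le1/\delta_R$.
2. If $|z|>R$ and $|V|\le1/2$, Eq. (6) gives $|G|\le2$. Hence $|\chi|\le1$.
3. If $|z|>R$ and $|V|>1/2$, Eq. (B5) forces $\mathcal N\operatorname{Re}\tilde m\ge2$. Hence $|\chi|^2\le(\mathcal N/2)\operatorname{Re}\tilde c$ and $|G|\le\mathcal N/2$.

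By minimality, $\mathcal N\le\max(1/\delta_R,\mathcal N/2)$, so $\mathcal N\le1/\delta_R$. Thus $|G|\le K$ on the line, and by the maximum principle on $\operatorname{Re}z\ge x$.

On the line we now have $|\chi|^2\le K\rho$ for $|\omega|\le1$ and $|\chi|\le K/|\omega|$ otherwise. Plancherel's theorem gives $\int_0^\infty e^{-2xt}\dot c^2\,dt\le K$. The right-hand side of Eq. (B4) is therefore bounded for $\operatorname{Re}z\ge2x$, which completes the proof of Eq. (18).

## References

[1] C.-R. Hwang, S.-Y. Hwang-Ma and S.-J. Sheu, Ann. Appl. Probab. **3**, 897 (1993); **15**, 1433 (2005).

[2] A. B. Duncan, T. Lelièvre and G. A. Pavliotis, *Variance reduction using nonreversible Langevin samplers*, arXiv:1506.04934.

[3] M. Ohzeki and A. Ichiki, Phys. Rev. E **92**, 012105 (2015).

[4] F. Ghimenti and F. van Wijland, *Accelerating, to some extent, the p-spin dynamics*, arXiv:2204.14055.

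[5] B. Franke, C.-R. Hwang, H.-M. Pai and S.-J. Sheu, Trans. Amer. Math. Soc. **362**, 1325 (2010).

[6] F. Ghimenti, L. Berthier, G. Szamel and F. van Wijland, arXiv:2307.02840; arXiv:2402.10856; arXiv:2404.14863.

[7] F. Ghimenti, L. Berthier, J. Kurchan and F. van Wijland, *Clever algorithms for glasses work by time reparametrization*, arXiv:2409.17121.

[8] M. Fuchs and Th. Voigtmann, Philos. Mag. B **79**, 1799 (1999); G. Szamel and E. Flenner, arXiv:cond-mat/0407537.

[9] R. Haussmann, Z. Phys. B **79**, 143 (1990).

[10] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995); T. Franosch and Th. Voigtmann, arXiv:cond-mat/0202238.

[11] T. Franosch, *Long-time limit of correlation functions*, arXiv:1407.8379.

[12] F. Chen, L. Lovász and I. Pak, Proc. 31st ACM Symposium on Theory of Computing, 275 (1999); A. Eberle and F. Lörler, *Non-reversible lifts of reversible diffusion processes and relaxation times*, arXiv:2402.05041; see also arXiv:2607.10801.

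[13] T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

[14] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).

[15] S. G. Bobkov and F. Götze, *Berry-Esseen bounds in local limit theorems*, arXiv:2407.20744.
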